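\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\scA{\mathscr{A}}
\def\scE{\mathscr{E}}
\def\scH{\mathscr{H}}
\def\scI{\mathscr{I}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\Hom{\mathrm{Hom}}
\def\Inv{\mathrm{Inv}}
\def\chr{\mathrm{char}\,}

\title{The classification of calibrated representations\\ of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the irreducible calibrated representations of the affine Hecke algebra of an arbitrary root datum, for all nonzero values of the parameters and over any field, and we construct each of them in seminormal form. This settles the classification problem left open by Parkinson, with no hypothesis on stabilisers. We also describe the category of all calibrated modules by generators and relations.
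\end{abstract}

\section*{Introduction}

A module over an affine Hecke algebra is \textit{calibrated} if the Bernstein subalgebra acts on it diagonalisably. In this paper we classify the irreducible calibrated modules of every affine Hecke algebra, and we give a presentation of the category of all calibrated modules. The root datum and the field are arbitrary. The parameters may be unequal, may satisfy any relations, and may be roots of unity, including $\pm1$.

Calibrated modules extend Young's seminormal representations to all Lie types. For type~$A$ see \cite{kleshchev,ruff,BNS}, and for regular central characters see Rodier~\cite{rodier}. In general type, Ram \cite[Theorem~3.6]{ram} classified the irreducible calibrated modules over~$\CC$ by \textit{skew local regions}, for one parameter $q\neq\pm1$ and the full weight lattice. He notes that other lattices can be reached by the Clifford theory of~\cite{RR}. Graded Hecke algebras are treated in~\cite{KR}, and one-parameter algebras of rank~$2$ at roots of unity in~\cite{davis}. For unequal parameters, Parkinson \cite[Theorem~2.6]{parkinson} constructed irreducible calibrated modules under a list of sufficient conditions in rank~$2$. He suggested that a classification should exist, perhaps under a restriction on the stabiliser of the central character. Daugherty and Ram \cite[Theorem~3.3]{DR} obtained one for the three-parameter algebra of type~$C$, under genericity assumptions on the parameters. The classifications in \cite{ram,DR} rest on tables of the irreducible modules in rank~$2$.

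Our main result is Theorem~\ref{thm:main}. Over $\CC$ it reads as follows. For a weight $t$, let $D(t)$ and $N(t)$ be the sets of positive roots $\alpha$ for which the product $c_\alpha c_{-\alpha}$ of rank~$1$ $c$-functions has, respectively, a pole and a zero at~$t$. For $\delta\in D(t)$, consider the roots in $D(t)\cup N(t)$ which the reflection $s_\delta$ makes negative. Then $t$ occurs in a calibrated module if and only if this set is never $\{\delta\}$, and is never $\{\beta,\delta,\beta'\}$ with $\beta,\beta'$ simple zeros that are incomparable in the order defined by the cone spanned by $D(t)\cup N(t)$. When this holds, the irreducible calibrated modules with weight~$t$ are indexed by the irreducible representations of an explicit subgroup $\Omega(t)$ of the stabiliser of~$t$. The modules of~\cite{parkinson} belong to the trivial representation of $\Omega(t)$, and the conditions given there are not necessary (see Section~\ref{sect:examples}).

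The criterion involves the single weight~$t$, whereas a skew local region is defined by a test at each of its chambers. In this respect it resembles the condition of Kleshchev and Ram~\cite{KlR} for homogeneous modules of quiver Hecke algebras. We recover a criterion in Ram's form in Corollary~\ref{cor:ram}. In characteristics $2$ and $3$ there are additional calibrated modules, and these are also classified. One family in characteristic~$2$ needs an extra label, which is supplied in Theorem~\ref{thm:degenerate}.

The proof uses no rank~$2$ tables. Instead, Lemma~\ref{lem:ranktwo} expresses the failure of a braid relation on a weight space as one derivative of a product of $c$-functions. This gives the presentation in Theorem~\ref{thm:category}, and the classification then follows by a convexity argument. The use of intertwining operators and regions is taken from \cite{rodier,ram}. The idea of passing to generators which satisfy braid relations up to a correction term comes from the theory of quiver Hecke algebras \cite{BK,rouquier}. Presentations of that kind outside type~$A$ are given in \cite{denomme,PW,AP,KL}; in particular Kong and Li~\cite{KL} tabulate the correction terms in the one-parameter case. We do not use those results.

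\section{Definitions and setup}

\subsection{Root systems and Weyl groups}

Throughout, $k$ is a field. Let $L$ be a lattice of finite rank with dual $L^*$, and let $R\subset L^*$ and $R^\vee\subset L$ be the roots and coroots of a reduced root datum, not necessarily irreducible or semisimple. Fix positive roots $R^+$ and simple roots $\alpha_1,\ldots,\alpha_n$. The Weyl group $W_0$ is generated by the reflections $s_\alpha\lambda=\lambda-\langle\lambda,\alpha\rangle\alpha^\vee$. We write $s_i=s_{\alpha_i}$, and $m_{ij}$ for the order of $s_is_j$. For $I\subseteq\{1,\ldots,n\}$, the roots in the span of $\{\alpha_i\mid i\in I\}$ form the subsystem~$R_I$.

Roots are linear forms on $V=L\otimes\RR$. Let $H_\alpha$ be the kernel of $\alpha$, and let $C$ be the open fundamental chamber. The set
$$
\Inv(w)=\{\alpha\in R^+\mid w\alpha\in -R^+\}
$$
consists of the positive roots whose hyperplanes separate $C$ from $w^{-1}C$.

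Put $\bar\alpha=\alpha/2$ if $\alpha\in2L^*$, and $\bar\alpha=\alpha$ otherwise. Since $\langle\alpha^\vee,\alpha\rangle=2$, the element $\bar\alpha$ is primitive in~$L^*$. A root in $2L^*$ pairs evenly with all coroots. Hence it lies in no subsystem of type $A_2$ or~$G_2$, and two non-proportional roots in $2L^*$ are orthogonal.

We use the following notation in rank~$2$. Given $i\neq j$, let $m=m_{ij}$, $W_{ij}=\langle s_i,s_j\rangle$ and $R_{ij}=R_{\{i,j\}}$. For any symbols $y_i,y_j$ put
$$
y_{[i,r]}=\cdots y_iy_jy_i,\qquad y_{[j,r]}=\cdots y_jy_iy_j\qquad\textrm{($r$ factors)}.
$$
The positive roots of $R_{ij}$ are $\beta_1=\alpha_i$, $\beta_2=s_i\alpha_j$, $\beta_3=s_is_j\alpha_i,\ldots,\beta_m=\alpha_j$, and exchanging $i$ with $j$ reverses this list. Thus $\Inv(s_{[i,r]})$ consists of the first $r$ of these roots, and $\Inv(s_{[j,r]})$ of the last~$r$. If $2p\leq m+1$ then
\begin{align}\label{eq:fold}
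\Inv(s_{\beta_p})=\{\beta_1,\ldots,\beta_{2p-1}\}\quad\textrm{and}\quad s_{\beta_p}\beta_r=-\beta_{2p-r}\quad\textrm{for $1\leq r\leq 2p-1$}.
\end{align}

\subsection{Parameter systems}

A \textit{parameter system} is a pair of $W_0$-invariant functions $v,v^*:R\to k^\times$ with $v_\alpha^*=v_\alpha$ whenever $\alpha\notin2L^*$. Put $q_\alpha=v_\alpha^2$, $a_\alpha=v_\alpha-v_\alpha^{-1}$ and $a_\alpha^*=v_\alpha^*-(v_\alpha^*)^{-1}$. Let $k[L]$ be the group algebra of $L$, with basis $\{x^\lambda\}$, and let $k(L)$ be its field of fractions. With $y=x^{-\alpha^\vee}$, define
\begin{align*}
b_\alpha&=\frac{a_\alpha+a_\alpha^*y}{1-y^2},&
c_\alpha&=v_\alpha^{-1}+b_\alpha=v_\alpha\frac{(1-y/(v_\alpha v_\alpha^*))(1+yv_\alpha^*/v_\alpha)}{1-y^2},&
\gamma_\alpha&=c_\alpha c_{-\alpha}.
\end{align*}
Then
\begin{align}\label{eq:b}
b_\alpha+b_{-\alpha}=a_\alpha\qquad\textrm{and}\qquad\gamma_\alpha=\gamma_{-\alpha}=1+a_\alpha b_\alpha-b_\alpha^2.
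\end{align}
Write $b_\alpha=n_\alpha/d_\alpha$, where $n_\alpha$ and $d_\alpha$ are coprime polynomials in $y$ and $d_\alpha$ is monic. We have $wd_\alpha=d_{w\alpha}$, and similarly for the other functions. A subscript $i$ abbreviates~$\alpha_i$.

This includes the setting of~\cite{parkinson}. The $BC_n$ case there is the root datum $L=\ZZ^n$, $R=\{\pm\varepsilon_i\pm\varepsilon_j,\pm2\varepsilon_i\}$, with $v_n=q_n^{1/2}$ and $v_n^*=q_0^{1/2}$. Our $b_\alpha$ and $c_\alpha$ are $q_\alpha^{1/2}$ times the functions called $c_\alpha'$ and $c_\alpha$ there.

\subsection{Affine Hecke algebras}

The \textit{affine Hecke algebra} $\scH$ is generated by the algebra $k[L]$ and elements $T_1,\ldots,T_n$, subject to
\begin{align}
\label{eq:quadratic}T_i^2&=1+a_iT_i,\\
\label{eq:bernstein}T_if-(s_if)T_i&=b_i\,(f-s_if)&&\textrm{for $f\in k[L]$},\\
\label{eq:braid}T_{[i,m_{ij}]}&=T_{[j,m_{ij}]}&&\textrm{for $i\neq j$}.
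\end{align}
We write $\scH'$ for the algebra defined by (\ref{eq:quadratic}) and (\ref{eq:bernstein}) alone.

In the skew group algebra $k(L)\rtimes W_0$ let $\phi_i$ be the product $s_i\cdot c_i$. Then $\phi_if=(s_if)\phi_i$ and $\phi_i^2=\gamma_i$, and the product of the $\phi_i$ along any reduced word for $w$ is $w\cdot\prod_{\alpha\in\Inv(w)}c_\alpha$. It is standard that
\begin{align}\label{eq:embed}
f\mapsto f,\qquad T_i\mapsto b_i+\phi_i
\end{align}
defines a homomorphism $\scH\to k(L)\rtimes W_0$; see \cite[\S\S3,5]{lusztig} or \cite[\S4.3]{macdonald}. This statement amounts to Laurent polynomial identities with integer coefficients, so it holds over any field. The elements $T_w$, $w\in W_0$, span $\scH$ as a right $k[L]$-module, and their images are triangular with respect to the Bruhat order. So they form a basis, and (\ref{eq:embed}) is injective.

\subsection{Weights}

A \textit{weight} is an element $t\in\Hom(L,k^\times)$. We write $t^\lambda=t(\lambda)$ and $(wt)^\lambda=t^{w^{-1}\lambda}$. Let $W_t$ be the stabiliser of $t$ in $W_0$, and let $k[L]_t$ be the local ring at~$t$. All modules are finite dimensional. For a module $M$ over $\scH$ or $\scH'$, let $M_t$ be the subspace on which each $f\in k[L]$ acts by $f(t)$. Then $M$ is \textit{calibrated} if $M=\bigoplus_tM_t$. The $t$ with $M_t\neq0$ are the \textit{weights of $M$}. Submodules and quotients of calibrated modules are calibrated.

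We regard $b_\alpha$, $c_\alpha$ and $\gamma_\alpha$ as rational functions of the single variable $x^{\alpha^\vee}$. Their values, zeros and poles at $t$ are those at the point $t^{\alpha^\vee}$. Let $\nu_\alpha(t)$ be the order of vanishing of $\gamma_\alpha$ at~$t$. We divide the roots into four \textit{kinds} at~$t$.
\begin{itemize}
\item If $b_\alpha$ has no pole at $t$, then $\alpha$ is \textit{free} if $\gamma_\alpha(t)\neq0$, and \textit{null} if $\gamma_\alpha(t)=0$.
\item If $b_\alpha$ has a pole at $t$, then $\alpha$ is \textit{degenerate} if $\chr k=2$, $\alpha\in2L^*$ and $a_\alpha=a_\alpha^*$, and \textit{singular} otherwise.
\end{itemize}
The kind of $\pm w\alpha$ at $wt$ is the kind of $\alpha$ at $t$, and $\nu_{\pm w\alpha}(wt)=\nu_\alpha(t)$. Let $D(t)$ and $N(t)$ be the sets of positive singular and positive null roots, and put
$$
Z(t)=D(t)\cup N(t).
$$
Degenerate roots can be ignored if $\chr k\neq2$. The next lemma explains why they are set apart.

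\begin{lemma}\label{lem:derivation}
Suppose that $b_\alpha$ has a pole at $t$. Then $t^{\alpha^\vee}=\pm1$ and $s_\alpha t=t$. For $f\in k[L]_t$ we have $b_\alpha(f-s_\alpha f)\in k[L]_t$, and its value $\partial_\alpha(f)$ at $t$ satisfies
$$
\partial_\alpha(fg)=\partial_\alpha(f)g(t)+f(t)\partial_\alpha(g)\qquad\textrm{and}\qquad\partial_\alpha(x^\lambda)=\kappa\langle\lambda,\bar\alpha\rangle t^\lambda,
$$
where $\kappa\in k$ is independent of $\lambda$. We have $\kappa\neq0$ if $\alpha$ is singular, and $\kappa=0$ if $\alpha$ is degenerate.
\end{lemma}

\begin{proof}
With $y=x^{-\alpha^\vee}$ we have $x^\lambda-x^{s_\alpha\lambda}=x^\lambda(1-y^{\langle\lambda,\alpha\rangle})$. If $\alpha\notin2L^*$ then $b_\alpha=a_\alpha/(1-y)$, so $y(t)=1$ and $\kappa=a_\alpha\neq0$. If $\alpha\in2L^*$ then $y(t)=\pm1$ and $\kappa=a_\alpha+a_\alpha^*y(t)$. This is nonzero if $\chr k\neq2$, because $1-y^2$ has simple zeros. If $\chr k=2$ it vanishes exactly when $a_\alpha=a_\alpha^*$. In all cases $s_\alpha t=t$. Hence each element of $k[L]_t$ has an $s_\alpha$-invariant denominator not vanishing at~$t$, which proves the second sentence. The product rule follows from $fg-s_\alpha(fg)=(f-s_\alpha f)g+(s_\alpha f)(g-s_\alpha g)$.
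\end{proof}

\section{The category of calibrated modules}

We first solve relations (\ref{eq:quadratic}) and (\ref{eq:bernstein}) on a direct sum of weight spaces, and then find what (\ref{eq:braid}) adds.

\subsection{Relations in rank~1}

\begin{lemma}\label{lem:rankone}
A calibrated $\scH'$-module is the same as a finite dimensional space $M=\bigoplus_tM_t$ with operators $\psi_1,\ldots,\psi_n$ such that
\begin{enumerate}
\item[(i)] $\psi_iM_t\subseteq M_{s_it}$, and $M_t=0$ if some simple root is singular at $t$;
\item[(ii)] on $M_t$ we have $\psi_i^2=\gamma_i(t)$ if $\alpha_i$ is free or null, and $\psi_i^2=1+a_i\psi_i$ if $\alpha_i$ is degenerate.
\end{enumerate}
On $M_t$ the element $T_i$ acts by $b_i(t)+\psi_i$ if $\alpha_i$ is free or null, and by $\psi_i$ if $\alpha_i$ is degenerate.
\end{lemma}

\begin{proof}
Let $T_i^{u,t}:M_t\to M_u$ be the components of an operator $T_i$ on $M$. Relation (\ref{eq:bernstein}) says that
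$$
\big(f(t)-f(s_iu)\big)T_i^{u,t}=\delta_{u,t}\,\big(b_i(f-s_if)\big)(t)\qquad\textrm{for all $f\in k[L]$}.
$$
For $u\neq t$ this means that $T_i^{u,t}=0$ unless $u=s_it$. For $u=t\neq s_it$ it means that $T_i^{t,t}=b_i(t)$. For $u=t=s_it$ the left side is zero. By Lemma~\ref{lem:derivation} the right side is then zero for all $f$, unless $\alpha_i$ is singular, in which case $M_t$ must vanish. So (\ref{eq:bernstein}) is equivalent to~(i). If $\alpha_i$ is free or null at $t$, then (\ref{eq:b}) gives $T_i^2-a_iT_i-1=\psi_i^2-\gamma_i(t)$ on $M_t$. So (\ref{eq:quadratic}) is equivalent to~(ii).
\end{proof}

\subsection{Relations in rank~2}

Fix $i\neq j$, and put $B=T_{[i,m]}-T_{[j,m]}\in\scH'$ and $\Psi=\psi_{[i,m]}-\psi_{[j,m]}$. Exchanging $i$ with $j$ changes the signs of both.

\begin{lemma}\label{lem:ranktwo}
Let $M$ be a calibrated $\scH'$-module with $M_t\neq0$.
\begin{enumerate}
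\item[(a)] If no root of $R_{ij}$ is singular at $t$, then $B=\Psi$ on $M_t$.
\item[(b)] Suppose that $D(t)\cap R_{ij}=\{\delta\}$, and order $i,j$ so that $\delta=\beta_p$ with $2p\leq m+1$. Then $G=\gamma_{\beta_1}\cdots\gamma_{\beta_{p-1}}$ lies in $k[L]_t$ and vanishes at $t$, and on $M_t$ we have
$$
\Psi=0\qquad\textrm{and}\qquad B=-\partial_\delta(G)\,\psi_{[j,m+1-2p]}.
$$
\item[(c)] If $|D(t)\cap R_{ij}|\geq2$, then $m=6$, the roots $\beta_2,\beta_5$ are singular, the roots $\beta_1,\beta_3,\beta_4,\beta_6$ are null, and $B=\Psi=0$ on $M_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta_p$ is singular at $t$, then a simple root is singular at $s_{[i,p-1]}t$, and also at $s_{[j,m-p]}t$. By Lemma~\ref{lem:rankone},
\begin{align}\label{eq:vanish}
\psi_{[i,p-1]}M_t=0,\qquad\psi_{[j,m-p]}M_t=0,\qquad\textrm{and so}\qquad\Psi M_t=0.
\end{align}
Let $\Pi$ be the set of positive roots of $R_{ij}$ which are singular or degenerate at~$t$. We argue according to the size of $\Pi$.

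\smallskip
\noindent\textit{Case 1: $\Pi=\emptyset$.} Let $\tau_l=T_ld_l-n_l\in\scH'$. Its image under (\ref{eq:embed}) is $\phi_ld_l$, and it acts on $M_u$ by $d_l(u)\psi_l$ whenever $\alpha_l$ is free or null at~$u$. Put $d=d_{\beta_1}\cdots d_{\beta_m}$. Both $\tau_{[i,m]}$ and $\tau_{[j,m]}$ have image $\phi_{[i,m]}d$, so their difference $Y$ has image zero. Moving all polynomials to the right, and using (\ref{eq:quadratic}), we obtain in $\scH'$ an expression
\begin{align}\label{eq:leading}
Y=Bd+\sum_{w\in W_{ij},\ \ell(w)<m}T_wf_w\qquad\textrm{with $f_w\in k[L]$}.
\end{align}
In $\scH$ we have $Y=B=0$, and the $T_w$ are independent over $k[L]$. So all $f_w$ vanish, and $Y=Bd$ in $\scH'$. On $M_t$ this reads $d(t)\Psi=d(t)B$, and $d(t)\neq0$.

\smallskip
\noindent\textit{Case 2: $\Pi=\{\delta\}$.} We may assume that $\delta=\beta_p$ with $2p\leq m+1$. Put
$$
d_<=\prod_{r<p}d_{\beta_r},\qquad d_>=\prod_{r>p}d_{\beta_r},\qquad d=d_<d_>,\qquad d_*=\prod_{r\geq2p}d_{\beta_r}.
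$$
None of these vanishes at $t$, and $G=\gamma_{\beta_1}\cdots\gamma_{\beta_{p-1}}\in k[L]_t$. Abbreviate $\phi_{[j,m+1-2p]}$ to $\phi_*$, and define $\tau_*$ and $\psi_*$ likewise. The image of $\tau_*$ is $\phi_*d_*$.

Let $X$ be obtained from $\tau_{[i,m]}$ by replacing the $p$th factor from the right, say $\tau_l$, by~$T_l$. Let $X'$ be obtained from $\tau_{[j,m]}$ by doing the same to the $(m+1-p)$th factor from the right. To find the images of $X$ and $X'$, substitute $T_l=\phi_l+b_l$. In the term containing $b_l$, the $p-1$ factors $\phi$ on either side of $b_l$ multiply in pairs to functions $\gamma$, and $\phi_*$ remains. Moving all functions to the right, we find that the images of $X$ and $X'$ are respectively
$$
\phi_{[i,m]}\,d+\phi_*\,b_\delta\,\gamma_{\beta_1}\cdots\gamma_{\beta_{p-1}}\,d_<\,s_\delta(d_>)\quad\textrm{and}\quad
\phi_{[j,m]}\,d+\phi_*\,b_\delta\,\gamma_{\beta_{p+1}}\cdots\gamma_{\beta_{2p-1}}\,d_>\,s_\delta(d_<).
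$$
By (\ref{eq:fold}) we have $\gamma_{\beta_{p+1}}\cdots\gamma_{\beta_{2p-1}}=s_\delta G$. So $X-X'$ has image $\phi_*b_\delta(G_1-s_\delta G_1)$, where $G_1=G\,d_<\,s_\delta(d_>)\in k[L]_t$. By Lemma~\ref{lem:derivation} we can write
$$
b_\delta(G_1-s_\delta G_1)/d_*=h/g\qquad\textrm{with $g,h\in k[L]$ and $g(t)\neq0$}.
$$
Then $(X-X')g-\tau_*h$ has image zero. It has an expression like (\ref{eq:leading}) with leading term $Bdg$, and so, as in Case~1,
$$
(X-X')g-\tau_*h=Bdg\qquad\textrm{in $\scH'$}.
$$
On $M_t$ the elements $X$ and $X'$ act by $d(t)\psi_{[i,m]}$ and $d(t)\psi_{[j,m]}$. If $\delta$ is degenerate this is because $T_l=\psi_l$ on the weight space to which $T_l$ is applied. If $\delta$ is singular it is because that weight space is zero. Also $\tau_*$ acts by $d_*(t)\psi_*$. Therefore
$$
d(t)B=d(t)\Psi-\partial_\delta(G_1)\psi_*\qquad\textrm{on $M_t$}.
$$
If $\delta$ is degenerate then $\partial_\delta=0$, and we obtain~(a). Suppose that $\delta$ is singular. If $\beta_1,\ldots,\beta_{p-1}$ were all free then $\psi_{[i,p-1]}$ would be injective on $M_t$, contrary to~(\ref{eq:vanish}). So $G(t)=0$. Hence $\partial_\delta(G_1)=d(t)\partial_\delta(G)$, and we obtain~(b).

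\smallskip
\noindent\textit{Case 3: $|\Pi|\geq2$, and all roots in $\Pi$ are singular.} The reflections in the roots of $\Pi$ fix $t$, so they permute the hyperplanes of~$\Pi$. These hyperplanes are therefore equally spaced: $\Pi$ consists of the $\beta_r$ with $r$ in one residue class modulo $m/|\Pi|$. As $M_t\neq0$ we have $\beta_1,\beta_m\notin\Pi$. This forces $m=6$ and $\Pi=\{\beta_2,\beta_5\}$. By (\ref{eq:vanish}) both $\psi_i$ and $\psi_j$ kill $M_t$. Hence $\beta_1$ and $\beta_6$ are null, and so are $\beta_3=-s_{\beta_2}\beta_1$ and $\beta_4=-s_{\beta_5}\beta_6$. Moreover $T_i$ and $T_j$ act on $M_t$ by scalars, and $m$ is even, so $B=0$ on $M_t$. This is~(c).

\smallskip
\noindent\textit{Case 4: $|\Pi|\geq2$, and $\Pi$ contains a degenerate root.} Here $\chr k=2$ and $m\in\{2,4\}$, and $t^{\alpha^\vee}=1$ for $\alpha\in\Pi$. Two non-proportional coroots of $R_{ij}$ generate a subgroup of index at most $2$ in $\ZZ R_{ij}^\vee$. Since $\chr k=2$, it follows that $t^{\alpha^\vee}=1$ for all $\alpha\in R_{ij}$, and so $W_{ij}$ fixes~$t$. Each root of $R_{ij}$ then has the same kind as $\alpha_i$ or $\alpha_j$, and so none is singular. In characteristic~$2$ the function $b_\alpha$ either has a pole at $x^{\alpha^\vee}=1$ or is identically zero. Hence $T_i=\psi_i$ and $T_j=\psi_j$ on $M_t$, which they preserve, and we obtain~(a).
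\end{proof}

\begin{defn}\label{def:critical}
A pair $(t,w)$, with $t$ a weight and $w\in W_0$, is \textit{critical} in either of the following cases.
\begin{enumerate}
\item[(C1)] Some simple root is singular at $t$, and $w=1$.
\item[(C2)] For some $i\neq j$ and some $p$ with $2p\leq m+1$, we have $D(t)\cap R_{ij}=\{\beta_p\}$; exactly one root $\beta$ among $\beta_1,\ldots,\beta_{p-1}$ is null; $\nu_\beta(t)=1$; the integer $\langle\beta^\vee,\bar\beta_p\rangle$ is nonzero in $k$; and $w=s_{[j,m+1-2p]}$.
\end{enumerate}
\end{defn}

If $\gamma'_\beta$ denotes the derivative of $\gamma_\beta$ in its single variable, then Lemma~\ref{lem:derivation} gives
$$
\partial_\delta(\gamma_\beta)=\kappa\,\langle\beta^\vee,\bar\delta\rangle\,t^{\beta^\vee}\gamma_\beta'(t^{\beta^\vee})
$$
for $\beta$ free or null. So by the product rule, in Lemma~\ref{lem:ranktwo}(b) we have
\begin{align}\label{eq:critical}
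\partial_\delta(G)\neq0\quad\textrm{if and only if the conditions of (C2) hold for $i,j,p$}.
\end{align}

\subsection{A presentation of the category}

By Lemma~\ref{lem:rankone}, a calibrated $\scH$-module is a direct sum of submodules each of which has its weights in one $W_0$-orbit. Fix an orbit $\cO$. Let $\scA$ be the $k$-algebra generated by orthogonal idempotents $1_t$ ($t\in\cO$) with sum $1$, and elements $\sigma_1,\ldots,\sigma_n$, subject to
$$
\sigma_i1_t=1_{s_it}\sigma_i,\qquad\sigma_{[i,m_{ij}]}=\sigma_{[j,m_{ij}]},\qquad\sigma_i^21_t=\big(\chi_i(t)+\eta_i(t)\sigma_i\big)1_t,
$$
where
$$
(\chi_i(t),\eta_i(t))=\begin{cases}(1,0)&\textrm{if $\alpha_i$ is free at $t$}\\
(0,0)&\textrm{if $\alpha_i$ is null or singular at $t$}\\
(1,a_i)&\textrm{if $\alpha_i$ is degenerate at $t$}.\end{cases}
$$
Define $\sigma_w$ using any reduced word for $w$. Let $\scI$ be the ideal generated by the elements $\sigma_w1_t$ with $t\in\cO$ and $(t,w)$ critical.

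\begin{thm}\label{thm:category}
The category of calibrated $\scH$-modules with all weights in $\cO$ is isomorphic to the category of finite dimensional $\scA/\scI$-modules. Under this isomorphism $M_t=1_tM$, and on $M_t$
\begin{align}\label{eq:dictionary}
T_i=\begin{cases}b_i(t)+c_i(t)\sigma_i&\textrm{if $\alpha_i$ is free at $t$}\\
b_i(t)+\sigma_i&\textrm{if $\alpha_i$ is null at $t$}\\
\sigma_i&\textrm{if $\alpha_i$ is degenerate at $t$}.\end{cases}
\end{align}
\end{thm}

\begin{proof}
Put $\hat c_\alpha(t)=c_\alpha(t)$ if $\alpha$ is free at $t$, and $\hat c_\alpha(t)=1$ otherwise. These scalars are nonzero. In Lemma~\ref{lem:rankone} substitute $\psi_i=\hat c_i(t)\sigma_i$ on $M_t$. Since $c_i(t)c_i(s_it)=\gamma_i(t)$, conditions (i) and (ii) become the first and third relations of $\scA$, together with the relations $1_t=0$ coming from~(C1).

On $M_t$, the product of the $\psi_i$ along a reduced word for $w$ is $\prod_{\alpha\in\Inv(w)}\hat c_\alpha(t)$ times the corresponding product of the $\sigma_i$. So the $\psi_i$ satisfy the braid relations if and only if the $\sigma_i$ do. By Lemma~\ref{lem:ranktwo} and (\ref{eq:critical}), the $T_i$ satisfy the braid relations if and only if the $\psi_i$ satisfy them and $\sigma_wM_t=0$ for every pair $(t,w)$ as in~(C2). Finally, a linear map commutes with $k[L]$ and the $T_i$ if and only if it commutes with the $1_t$ and the~$\sigma_i$.
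\end{proof}

\begin{lemma}\label{lem:basis}
The elements $\sigma_w1_t$, with $w\in W_0$ and $t\in\cO$, form a basis of $\scA$.
\end{lemma}

\begin{proof}
They clearly span. For independence we adapt the usual argument for Hecke algebras \cite[IV, \S2, Exercise~23]{bourbaki}. On the vector space with basis $\{[w,t]\mid w\in W_0,\ t\in\cO\}$ define
\begin{align*}
\mathsf{L}_i[w,t]&=\begin{cases}[s_iw,t]&\textrm{if $s_iw>w$}\\ \chi_i(wt)[s_iw,t]+\eta_i(wt)[w,t]&\textrm{otherwise},\end{cases}\\
\mathsf{R}_j[w,t]&=\begin{cases}[ws_j,s_jt]&\textrm{if $ws_j>w$}\\ \chi_j(t)[ws_j,s_jt]+\eta_j(t)[w,t]&\textrm{otherwise}.\end{cases}
\end{align*}
Let $\mathsf{P}_u$ be the projection onto the span of the $[w,t]$ with $wt=u$. It commutes with $\mathsf{R}_j$, since $\mathsf{R}_j$ does not change~$wt$.

We claim that $\mathsf{L}_i$ and $\mathsf{R}_j$ commute on $[w,t]$. If $s_iw\neq ws_j$, then neither operator changes which case applies in the definition of the other, or the coefficients in it, and the claim follows. If $s_iw=ws_j$ then $w\alpha_j=\pm\alpha_i$. Consider the span of the $[w',t']$ with $w'\in\{w,ws_j\}$ and $t'\in\{t,s_jt\}$. On it, all the pairs $(\chi,\eta)$ occurring in the two definitions are equal, and $\eta\neq0$ only if $s_jt=t$. So there $\mathsf{R}_j$ is the composite of $\mathsf{L}_i$ with the map $[w',t']\mapsto[w',s_jt']$, and this map commutes with $\mathsf{L}_i$. The claim follows.

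The operators $\mathsf{L}_i$ and $\mathsf{P}_u$ satisfy the relations for $\sigma_i$ and $1_u$ on the vectors $[1,t]$. These vectors generate the space under the $\mathsf{R}_j$, so the relations hold everywhere. In the resulting $\scA$-module, $\sigma_w1_t$ sends $\sum_u[1,u]$ to $[w,t]$.
\end{proof}

\section{Irreducible calibrated modules}

\subsection{Calibratable weights}

For a weight $t$ let
\begin{align*}
\cC(t)&=\{\zeta\in V\mid\langle\zeta,\alpha\rangle>0\textrm{ for all }\alpha\in Z(t)\},\\
F(t)&=\{w\in W_0\mid\Inv(w)\cap Z(t)=\emptyset\}=\{w\in W_0\mid w^{-1}C\subseteq\cC(t)\},\\
\Omega(t)&=F(t)\cap W_t.
\end{align*}
If $w\in F(t)$ then $Z(wt)=wZ(t)$ and $F(wt)=F(t)w^{-1}$. Hence the sets $F(t)t$ partition the weights, and we write $u\sim t$ if $u\in F(t)t$. The group $W_t$ permutes the hyperplanes of $Z(t)$, and $\Omega(t)$ is the stabiliser of the cone $\cC(t)$ in~$W_t$. It acts freely on $F(t)$ by right multiplication, with quotient $F(t)t$.

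For $\delta\in D(t)$ put $S_\delta(t)=\Inv(s_\delta)\cap Z(t)$. Since $s_\delta$ fixes $t$,
\begin{align}\label{eq:S}
S_\delta(t)=\{\alpha\in Z(t)\mid -s_\delta\alpha\in Z(t)\}.
\end{align}
The map $-s_\delta$ is an involution of this set whose only fixed point is $\delta$. Let $\RR_{\geq0}Z(t)$ be the convex cone spanned by $Z(t)$.

\begin{defn}\label{def:calibratable}
A root $\delta\in D(t)$ is an \textit{obstruction} at $t$ if either
\begin{enumerate}
\item[(O1)] $S_\delta(t)=\{\delta\}$, or
\item[(O2)] $S_\delta(t)=\{\beta,\delta,\beta'\}$, where $\beta$ and $\beta'=-s_\delta\beta$ are null, $\nu_\beta(t)=1$, the integer $\langle\beta^\vee,\bar\delta\rangle$ is nonzero in $k$, and neither $\beta-\beta'$ nor $\beta'-\beta$ lies in $\RR_{\geq0}Z(t)$.
\end{enumerate}
The weight $t$ is \textit{calibratable} if there is no obstruction at~$t$.
\end{defn}

Condition (O2) is symmetric in $\beta$ and $\beta'$, and $\beta+\beta'$ is a positive multiple of~$\delta$. The integer $\langle\beta^\vee,\bar\delta\rangle$ is $1$, $2$ or~$3$, so the condition on it matters only in characteristics $2$ and~$3$. By~(\ref{eq:S}), if $w\in F(t)$ then $S_{w\delta}(wt)=wS_\delta(t)$. So calibratability depends only on the class of $t$ under~$\sim$.

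\begin{prop}\label{prop:obstruction}
There is an obstruction at $t$ if and only if there is a critical pair $(u,w)$ with $u\sim t$ and $w\in F(u)$.
\end{prop}

\begin{proof}
Let $(u,w)$ be such a pair. It suffices to find an obstruction at $u$. In case (C1) the singular simple root satisfies~(O1). In case (C2) put $\delta=\beta_p$ and $\beta'=-s_\delta\beta$. The condition $w\in F(u)$ says that $\beta_{2p},\ldots,\beta_m\notin Z(u)$. With (\ref{eq:fold}) this gives
$$
Z(u)\cap R_{ij}=S_\delta(u)=\{\beta,\delta,\beta'\}.
$$
Suppose that $\pm(\beta-\beta')$ is a nonnegative combination of roots in $Z(u)$. Comparing coefficients of the simple roots other than $\alpha_i,\alpha_j$ shows that only $\beta,\delta,\beta'$ occur. Then $\pm(\beta-\beta')$ is a nonnegative combination of $\beta$ and $\beta'$, which is impossible. So (O2) holds.

Conversely let $\delta$ be an obstruction at $t$, and write $S=S_\delta(t)$. Put
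$$
\cU=\{\zeta\in V\mid\langle\zeta,\alpha\rangle>0\textrm{ for all }\alpha\in Z(t)\setminus S\}\qquad\textrm{and}\qquad H_S=\bigcap_{\alpha\in S}H_\alpha.
$$
The set $\cU$ is open and convex and contains $\cC(t)$. It is stable under $s_\delta$, because $s_\delta$ permutes $Z(t)\setminus S$. We claim that $\cU$ meets $H_S$. In case (O1) take any $\zeta\in\cC(t)$. In case (O2) take $\zeta\in\cC(t)$ with $\langle\zeta,\beta\rangle=\langle\zeta,\beta'\rangle$. Such a point exists, for otherwise $\beta-\beta'$ has constant sign on $\cC(t)$, and then Farkas' lemma puts one of $\pm(\beta-\beta')$ in $\RR_{\geq0}Z(t)$. In both cases $\frac12(\zeta+s_\delta\zeta)\in\cU\cap H_S$, as claimed.

Since $\cU\cap H_S$ is open in $H_S$, it contains a point $\zeta_0$ at which the only vanishing roots are those in the span of~$S$. Fix $\zeta_1\in C$. For all small $\epsilon>0$ the point $\zeta_0+\epsilon\zeta_1$ lies in $\cC(t)$ and in one fixed chamber $g^{-1}C$. Then $g\in F(t)$, and $g\zeta_0$ lies in the closure of~$C$. So the roots vanishing at $g\zeta_0$ form a subsystem $R_I$, with $|I|=1$ in case (O1) and $|I|=2$ in case~(O2). Let $u=gt$. Since $\zeta_0\in\cU$ we have
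$$
Z(u)\cap R_I=gS=S_{g\delta}(u).
$$
If $|I|=1$ then $g\delta$ is simple, and $(u,1)$ is critical. If $I=\{i,j\}$, order $i,j$ so that $g\delta=\beta_p$ with $2p\leq m+1$. By (\ref{eq:fold}) we have $\{g\beta,g\beta'\}=\{\beta_r,\beta_{2p-r}\}$ for some $r<p$. So $(u,s_{[j,m+1-2p]})$ is critical. Also $\beta_{2p},\ldots,\beta_m\notin Z(u)$, and so $s_{[j,m+1-2p]}\in F(u)$.
\end{proof}

\subsection{The classification}

Let $kF(t)$ be the vector space with basis $F(t)$, regarded as a right $k\Omega(t)$-module.

\begin{thm}\label{thm:main}
Let $k$ be any field, and let $\scH$ be the affine Hecke algebra of any root datum and any parameter system. Let $t\in\Hom(L,k^\times)$.
\begin{enumerate}
\item[(1)] There is a calibrated $\scH$-module with weight $t$ if and only if $t$ is calibratable. The set of weights of any irreducible calibrated module with weight $t$ is $F(t)t$.
\item[(2)] Suppose that $t$ is calibratable and that no root is degenerate at $t$ (the latter is automatic if $\chr k\neq2$). Let $\rho$ be an irreducible representation of $\Omega(t)$ on a $k$-vector space~$U$. Then
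$$
M(t,\rho)=kF(t)\otimes_{k\Omega(t)}U
$$
is an irreducible calibrated $\scH$-module of dimension $|F(t)|\dim U/|\Omega(t)|$, with action
\begin{align}
\label{eq:xaction}x^\lambda(w\otimes e)&=(wt)^\lambda\,w\otimes e,\\
\label{eq:Taction}T_i(w\otimes e)&=b_i(wt)\,w\otimes e+c_i(wt)\,s_iw\otimes e
\end{align}
for $w\in F(t)$ and $e\in U$, where the last term is omitted if $s_iw\notin F(t)$. Every irreducible calibrated module with weight $t$ is isomorphic to some $M(t,\rho)$.
\item[(3)] We have $M(t,\rho)\cong M(t',\rho')$ if and only if there is $w\in F(t)$ such that $t'=wt$ and $\rho'$ is isomorphic to $\omega\mapsto\rho(w^{-1}\omega w)$. For $t'=t$ this means that $\rho'\cong\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cO=W_0t$. We grade $\scA$ by giving $1_u$ degree $0$, and giving $\sigma_i1_u$ degree $1$ if $\alpha_i\in Z(u)$ and degree $0$ otherwise. The relations are homogeneous, and $\sigma_w1_u$ has degree $|\Inv(w)\cap Z(u)|$. As $\scA$ is finite dimensional, the elements of positive degree span a nilpotent ideal. So the irreducible $\scA$-modules are the irreducible modules of the degree zero part $\scA_0$, with all elements of positive degree acting by zero. By Lemma~\ref{lem:basis}, $\scA_0$ has basis $\{\sigma_w1_u\mid u\in\cO,\ w\in F(u)\}$.

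If $\alpha_i\notin Z(u)$ then $\sigma_i1_u$ has the inverse $(\sigma_i-\eta_i(u))1_{s_iu}$, in the sense that the two products are $1_u$ and $1_{s_iu}$. Hence each basis element of $\scA_0$ is invertible in the same sense. It follows that $\scA_0$ is a product of algebras indexed by the classes of~$\sim$, and that the factor for the class of $t$ is a matrix algebra over
$$
\scE_t=1_t\scA_01_t,\qquad\textrm{which has basis $\{\sigma_\omega1_t\mid\omega\in\Omega(t)\}$}.
$$
So $M\mapsto1_tM$ is a bijection, on isomorphism classes, from the irreducible $\scA$-modules with $1_tM\neq0$ to the irreducible $\scE_t$-modules. Its inverse is $U\mapsto\scA_01_t\otimes_{\scE_t}U$. For such a module $M$ we have $1_uM\neq0$ exactly when $u\sim t$, and $\sigma_w1_uM\neq0$ exactly when $u\sim t$ and $w\in F(u)$.

By Proposition~\ref{prop:obstruction}, the ideal $\scI$ therefore kills all these modules if $t$ is calibratable, and kills none of them otherwise. A weight of a calibrated module is a weight of one of its composition factors. So (1) follows from Theorem~\ref{thm:category}.

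Next we prove a product rule. Let $w\in F(t)$ and $w'\in F(wt)$. We claim that
\begin{align}\label{eq:product}
\sigma_{w'}\sigma_w1_t=\sigma_{w'w}1_t\quad\textrm{if no $\alpha\in\Inv(w)$ with $w'w\alpha\in R^+$ is degenerate at $t$}.
\end{align}
Use induction on $\ell(w')$, and write $w'=s_iw''$ with $\ell(w'')<\ell(w')$. Since $\Inv(w'')\subset\Inv(w')$, the hypotheses hold for $w''$. So the left side is $\sigma_i\sigma_{w''w}1_t$, and we are done if $s_iw''w>w''w$. Otherwise $\alpha=-(w''w)^{-1}\alpha_i$ is positive, $w\alpha$ is negative, and $w'w\alpha=\alpha_i$. Then $\alpha$ is neither degenerate nor in $Z(t)$, so it is free at~$t$. Hence $\alpha_i$ is free at $w'wt$, and $\sigma_i\sigma_{w''w}1_t=\sigma_i^2\sigma_{w'w}1_t=\sigma_{w'w}1_t$. This proves~(\ref{eq:product}).

If no root is degenerate at $t$, then (\ref{eq:product}) identifies $\scE_t$ with $k\Omega(t)$ and $\scA_01_t$ with $kF(t)$. On $kF(t)\otimes_{k\Omega(t)}U$, the element $\sigma_i$ sends $w\otimes e$ to $s_iw\otimes e$ if $\alpha_i$ is free at $wt$. Otherwise $s_iw\notin F(t)$, and $\sigma_i$ sends $w\otimes e$ to zero. Now (\ref{eq:dictionary}) gives (\ref{eq:Taction}), and (2) follows. For (3), note that the $wt$-weight space of $M(t,\rho)$ is $w\otimes U$, and that $\omega\in\Omega(wt)$ acts on it by $\rho(w^{-1}\omega w)$.
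\end{proof}

\subsection{Degenerate roots}

To complete the classification we allow degenerate roots, so that $\chr k=2$. Let $E(t)$ be the set of positive roots which are degenerate at $t$ and whose hyperplanes meet $\cC(t)$. Put
$$
F'(t)=\{w\in F(t)\mid wE(t)\subseteq R^+\}\qquad\textrm{and}\qquad\Omega'(t)=F'(t)\cap W_t.
$$
The group $\Omega(t)$ permutes $\pm E(t)$, and $\Omega'(t)$ is the subgroup preserving $E(t)$. A \textit{marking} is a function $\xi$ on $E(t)$ with $\xi(\alpha)\in\{v_\alpha,v_\alpha^{-1}\}$ for each $\alpha$. These two values are distinct, because $a_\alpha\neq0$ for a degenerate root. Let $\Omega(t,\xi)$ be the stabiliser of $\xi$ in $\Omega'(t)$.

\begin{thm}\label{thm:degenerate}
Let $t$ be calibratable. The irreducible calibrated $\scH$-modules with weight $t$ are in bijection with the $\Omega'(t)$-conjugacy classes of pairs $(\xi,\rho)$, where $\xi$ is a marking and $\rho$ is an irreducible representation of $\Omega(t,\xi)$ over $k$, taken up to isomorphism. If $\rho$ acts on $U$, the corresponding module is $kF'(t)\otimes_{k\Omega(t,\xi)}U$. The action is given by (\ref{eq:xaction}) and (\ref{eq:Taction}), except that
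$$
T_i(w\otimes e)=\xi(w^{-1}\alpha_i)\,w\otimes e\qquad\textrm{if $\alpha_i$ is degenerate at $wt$}.
$$
\end{thm}

\begin{proof}
By the proof of Theorem~\ref{thm:main} we must describe $\scE_t$ and $\scA_01_t$. If $\alpha\in E(t)$, then $s_\alpha$ fixes $t$ and a point of $\cC(t)$, so $s_\alpha\in\Omega(t)$. Distinct positive degenerate roots are orthogonal. So the $s_\alpha$ with $\alpha\in E(t)$ commute, and $\alpha$ is the only degenerate root in $\Inv(s_\alpha)$. Each element of $F(t)$ is uniquely of the form $w\prod_{\alpha\in J}s_\alpha$ with $w\in F'(t)$ and $J\subseteq E(t)$. By convexity of $\cC(t)$, no degenerate root lies in $\Inv(w)$ for $w\in F'(t)$.

Put $\theta_\alpha=\sigma_{s_\alpha}1_t$. By (\ref{eq:product}) the $\theta_\alpha$ commute, and the products $\sigma_w1_t\prod_{\alpha\in J}\theta_\alpha$, with $w$ and $J$ as above, are the basis elements of $\scA_01_t$. Also by (\ref{eq:product}), the map $\omega\mapsto\sigma_\omega1_t$ is multiplicative on $\Omega'(t)$, and $\sigma_\omega\theta_\alpha=\theta_{\omega\alpha}\sigma_\omega1_t$.

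Suppose that $w\in F'(t)$ and that $\alpha_i$ is degenerate at $wt$. Then $s_iw\in F(t)$, so $\alpha=w^{-1}\alpha_i$ lies in $E(t)$, and $s_iw=ws_\alpha$. Hence
\begin{align}\label{eq:theta}
\sigma_i\sigma_w1_t=\sigma_w\theta_\alpha.
\end{align}
Every $\alpha\in E(t)$ arises in this way: take $w^{-1}C$ to be the last chamber before $H_\alpha$ on a minimal gallery from $C$ to $s_\alpha C$. As $\sigma_w1_t$ is invertible, (\ref{eq:theta}) gives $\theta_\alpha^2=1_t+a_\alpha\theta_\alpha$. The roots of this equation are $v_\alpha$ and $v_\alpha^{-1}$.

So the $\theta_\alpha$ generate the algebra of functions on the finite set of markings, and $\scE_t$ is its skew group algebra with $\Omega'(t)$. The irreducible modules of such an algebra are induced from the irreducible representations of the stabilisers $\Omega(t,\xi)$, and they are classified by the conjugacy classes in the statement. The formulae for the action follow from (\ref{eq:dictionary}), (\ref{eq:product}) and~(\ref{eq:theta}).
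\end{proof}

\subsection{Consequences}

Let $W_{(t)}$ be the group generated by the reflections in the roots of $D(t)$. Then $\Omega(t)\cap W_{(t)}=1$, because $\Omega(t)$ preserves the positive system $D(t)$ of the root system $\pm D(t)$. So if $W_t=W_{(t)}$, which is the restriction proposed in~\cite{parkinson}, a calibratable weight $t$ lies in exactly one irreducible calibrated module, and the weight spaces of that module are $1$-dimensional. In general, comparing (\ref{eq:Taction}) with the formulae of \cite[Theorem~2.6]{parkinson} shows that the module $M_J(t)$ constructed there is $M(wt,\mathrm{triv})$ for any $w\in F_J(t)$.

The next statement extends the description by skew local regions in \cite{ram,DR} to all parameters. The zeros of the $c$-function must be counted with multiplicity.

\begin{cor}\label{cor:ram}
Suppose that $\chr k\neq2,3$. Then $t$ is a weight of a calibrated module if and only if
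$$
\sum_{\alpha\in R_I\cap R^+}\nu_\alpha(u)>0\qquad\textrm{whenever $u\sim t$, $|I|\leq2$ and $D(u)\cap R_I\neq\emptyset$}.
$$
\end{cor}

\begin{proof}
Singular roots contribute $-2$ to the sum, and free roots contribute~$0$. If $t$ is not calibratable, Proposition~\ref{prop:obstruction} gives a critical pair $(u,w)$ with $u\sim t$ and $w\in F(u)$. The corresponding sum is $-2$ in case (C1) and $0$ in case~(C2).

If $t$ is calibratable then each $u\sim t$ is a weight of a calibrated module. So no simple root is singular at $u$, and Lemma~\ref{lem:ranktwo} applies. In case (b) of that lemma, the roots $\beta_r$ and $\beta_{2p-r}$ are null for some $r<p$, and so the sum is at least~$0$. Equality would give a critical pair $(u,w)$ with $w\in F(u)$, which is excluded. In case (c) we have $u^{\beta_2^\vee}=u^{\beta_5^\vee}=1$, and $\beta_2^\vee,\beta_5^\vee$ generate a subgroup of index $2$ in $\ZZ R_{ij}^\vee$. So $u^{\alpha^\vee}=\pm1$ for all $\alpha\in R_{ij}$. At these points $c_\alpha$ and $c_{-\alpha}$ vanish together. So each of the four null roots contributes at least $2$, and the sum is at least~$4$.
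\end{proof}

We can also say which calibrated modules lie in the support of the Plancherel measure. Let $k=\CC$, and let all $v_\alpha,v_\alpha^*$ be real and greater than~$1$. By Casselman's criterion \cite[\S2.7]{opdam}, a module is tempered if and only if $|u^\lambda|\leq1$ for all its weights $u$ and all dominant $\lambda\in L$. It belongs to the discrete series if and only if the inequality is strict for all $\lambda\neq0$. We regard $\log|t|$ as a linear form on~$V$.

\begin{cor}
In this situation $M(t,\rho)$ is tempered if and only if $-\log|t|\in\RR_{\geq0}Z(t)$. It belongs to the discrete series if and only if $-\log|t|$ lies in the interior of this cone in~$V^*$.
\end{cor}

\begin{proof}
The closures of the chambers $w^{-1}C$, $w\in F(t)$, cover the closure of $\cC(t)$. So the two conditions in Casselman's criterion say that $-\log|t|$ is nonnegative on the closure of $\cC(t)$, or positive on its nonzero points. The dual cone of this closure is $\RR_{\geq0}Z(t)$.
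\end{proof}

\subsection{Examples}\label{sect:examples}

\begin{Example}
Take the root datum of $GL_n$ with $q\neq1$, and write $t=(t_1,\ldots,t_n)$. A root $\delta=\varepsilon_a-\varepsilon_c$, $a<c$, is singular when $t_a=t_c$. The other roots in $\Inv(s_\delta)$ come in pairs $\beta=\varepsilon_a-\varepsilon_b$, $\beta'=\varepsilon_b-\varepsilon_c$ with $a<b<c$. Neither of $\pm(\beta-\beta')$ is a nonnegative combination of positive roots. So for $q\neq-1$, the weight $t$ is calibratable if and only if between any two consecutive occurrences of a value $z$ there are at least two entries from $\{qz,q^{-1}z\}$. This is the familiar condition (compare \cite{ruff,KlR}). For $q=-1$ the zeros of $\gamma_\alpha$ are double, and one entry $-z$ is enough.
\end{Example}

\begin{Example}
The last clause of (O2) cannot be dropped. In type $D_4$ let $q\in\CC$ be a primitive fifth root of unity, and let $t^{\alpha_i^\vee}=q$ for all $i$. Let $\alpha_2$ be the branch node and $\varphi$ the highest root. Then $D(t)=\{\varphi\}$, the set $N(t)$ consists of $\varphi-\alpha_2$ and the simple roots, and $S_\varphi(t)=\{\alpha_2,\varphi,\varphi-\alpha_2\}$. All of (O2) holds except its last clause, since $\varphi-2\alpha_2=\alpha_1+\alpha_3+\alpha_4$. Indeed $t$ is the weight of the trivial module.
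\end{Example}

\begin{Example}
Consider the three-parameter algebra of rank $2$ over $\CC$, with $L=\ZZ^2$, $\alpha_1=\varepsilon_1-\varepsilon_2$, $\alpha_2=2\varepsilon_2$, $q_0=(v_2^*)^2$ and $q_1\neq1$. Let $z=v_2v_2^*$, suppose that $z^2\notin\{1,q_1,q_1^{-1}\}$, and let $(t^{\varepsilon_1},t^{\varepsilon_2})=(z^{-1},z)$. Then $D(t)=\{\varepsilon_1+\varepsilon_2\}$ and $N(t)=\{2\varepsilon_1,2\varepsilon_2\}$. So $t$ is calibratable exactly when $z$ is a double zero of $\gamma_2$, that is, when $q_0=-1$ or $q_2=-1$. In that case $F(t)=\{1,s_1\}$, and we obtain a $2$-dimensional module which is not covered by \cite[Theorem~2.6]{parkinson}.
\end{Example}

\begin{Example}
In type $G_2$ let $\alpha_1$ be short, and take $i=1$, $j=2$. Suppose that $q_1^2\neq1$, $q_1^3\neq1$ and $q_2\notin\{1,q_1,q_1^{-1}\}$, and let $(t^{\alpha_1^\vee},t^{\alpha_2^\vee})=(q_1,q_1^{-1})$. Then $D(t)=\{\beta_2\}$ and $N(t)=\{\beta_1,\beta_3\}$, the zeros are simple, and $\langle\beta_1^\vee,\beta_2\rangle=3$. So $t$ is calibratable if and only if $\chr k=3$. The resulting module has dimension~$4$.
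\end{Example}

\begin{Example}
Take type $C_2$ over $\CC$, with $L$ the coroot lattice, $\alpha_1$ short, $v^*=v$ and $q_1,q_2>1$. If $(t^{\alpha_1^\vee},t^{\alpha_2^\vee})=(q_1^{-1},-1)$ then $D(t)=\emptyset$ and $\Omega(t)=F(t)=\{1,s_2\}$. The two characters of $\Omega(t)$ give $1$-dimensional modules with $T_2=v_2$ and $T_2=-v_2^{-1}$. The construction of \cite[Theorem~2.6]{parkinson} yields only the first.

Now let $q_1=q_2=q$ and $(t^{\alpha_1^\vee},t^{\alpha_2^\vee})=(q,q^{-1})$. The orbit of $t$ consists of the calibratable weights $t$ and $s_2t$, and two weights at which $\alpha_2$ is singular. The pairs $(t,s_2)$ and $(s_2t,s_2)$ are critical of positive degree. Thus $\scA/\scI\cong\CC\times\CC$, and every calibrated module with this central character is semisimple.
\end{Example}

\end{document}
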